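\documentclass[12pt]{article}

\title{Maximal Matching in Radio Networks\\ in Optimal Time and Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\partner}{\mathtt{partner}}
\newcommand{\nul}{\mathtt{null}}
\newcommand{\est}{\mathtt{est}}
\newcommand{\myID}{\mathtt{ID}}

\begin{document}

\maketitle

\begin{abstract}
We study wireless networks in which a device pays one unit of energy whenever it sends or listens, and cannot tell a collision from silence. The topology is arbitrary and unknown, apart from upper bounds $n$ and $\Delta$ on the number of nodes and the maximum degree. Dani, Gupta, Hayes, and Pettie showed how to find a maximal matching in such a network in time $O(\Delta\log n)$, using energy $O(\log n\log\Delta)$ per node.

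We give a randomized algorithm that finds a maximal matching with high probability in time $O(\Delta+\log n\log\Delta)$, still using energy $O(\log n\log\Delta)$.

We also prove that every algorithm needs time $\Omega(\Delta+\log n\log\Delta)$ and energy $\Omega(\log n\log\Delta)$, even if its messages are unbounded and it may fail with constant probability. This determines both complexities up to constant factors for all $2\le\Delta\le n$, and shows that there is no tradeoff between them.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A small battery-powered device spends much of its energy on its radio, whether or not there is anything to hear. In the energy model for multi-hop radio networks of Chang \emph{et al.}~\cite{chang2018}, a node pays one unit for each timestep in which it sends or listens, and pays nothing for sleeping or computing. A listener obtains a message if precisely one of its neighbors is sending, and otherwise obtains nothing. An algorithm thus has two costs: its running time, and the largest amount of energy spent by a node.

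Pairing up neighboring nodes is one of the most basic tasks in such a network. Dani, Gupta, Hayes, and Pettie~\cite{dani2021} gave an algorithm that computes a maximal matching in time $O(\Delta\log n)$ with energy $O(\log n\log\Delta)$, where $n$ and $\Delta$ are known upper bounds on the number of nodes and the maximum degree. They observed that both bounds are within polylogarithmic factors of the best possible. To our knowledge, neither has since been improved or shown to be tight.

In this paper we find the true order of both costs. Our main result is a faster algorithm in the same model. Throughout, we assume $2\le\Delta\le n$, and logarithms are to base~$2$.

\begin{theorem}\label{thm:main}
Fix $c\ge1$, and let the constant $C$ in Algorithm~\ref{alg:main} be large enough in terms of $c$. Let $G$ have at most $n$ vertices and maximum degree at most $\Delta$. In every execution on $G$, the algorithm stops after
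\[
O(\Delta+\log n\log\Delta)
\]
timesteps, each node uses energy $O(\log n\log\Delta)$, and the nodes agree on a matching $M$. With probability at least $1-n^{-c}$, the matching $M$ is maximal and the IDs by which the nodes know their partners are all distinct.
\end{theorem}

This is faster than~\cite{dani2021} by a factor of order $\min\{\log n,\Delta/\log\Delta\}$. In particular, the running time is $O(\Delta)$ once $\Delta\ge\log n\log\log n$. In that range a typical node has time to make only a constant number of transmissions that do not collide with those of its neighbors, and yet the whole network finishes with high probability. We have not tried to optimize the constants.

\subsection{Lower Bounds}

Neither bound in Theorem~\ref{thm:main} can be improved, even at the expense of the other.

\begin{theorem}\label{thm:lower}
Let $n\ge16$. Consider a randomized algorithm with messages of any length. Suppose that on every graph with at most $n$ vertices and maximum degree at most $\Delta$, with probability at least $3/4$, it outputs a maximal matching within $T\le\infty$ timesteps while no node uses more than $E$ energy. Then
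\[
E\ge\frac{\log n\log\Delta}{112}-1
\qquad\text{and}\qquad
T\ge\max\left\{\frac{\Delta-2}{6},\ \frac{\log n\log\Delta}{112}-1\right\}.
\]
\end{theorem}

So maximal matching has time complexity $\Theta(\Delta+\log n\log\Delta)$ and energy complexity $\Theta(\log n\log\Delta)$, and one algorithm attains both.

\subsection{Techniques}

In~\cite{dani2021}, all unmatched nodes wake up at a common rate, about $1/D$ when the maximum degree among unmatched nodes is $D$. A node of degree about $D$ is then matched with probability $\Omega(1/D)$ per attempt, so $O(D\log n)$ attempts halve the maximum degree. With a common rate this cannot be sped up much, since the center of a star is awake too rarely.

We keep the three-step handshake of~\cite{dani2021}, but treat its two roles differently. Recruiters still send invitations at a rate of about $1/D$, while accepters listen about $\log n$ times as often. To prevent the replies from colliding, each recruiter estimates its current degree and tells its listeners how likely they should be to answer. An estimate costs $\log D$ timesteps, so a batch of about $D/\log n$ handshakes shares one estimation step. We show that, with constant probability, such a batch either matches a given node of high degree or matches an $\Omega(1/\log n)$ fraction of its neighbors. Hence $O(\log n)$ batches halve the maximum degree.

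When $D$ is small, estimation dominates the cost of a batch, and we can no longer afford $\log n$ batches for every halving. We therefore treat all small degree scales in the same batch. A node is then guaranteed to make progress only while no nearby node belongs to a higher scale. A delay-sequence argument shows that $O(\log n)$ batches suffice for all these scales together.

For the energy lower bound, we split the leaves of a star into two halves. If the halves send in the same subset of the timesteps at which the center listens, then the center hears nothing. An entropy calculation shows that this is not too unlikely for some size of star.

\subsection{Related Work}

The closest earlier work is~\cite{dani2021}. From it we take the handshake and the plan of lowering the maximum degree on a fixed schedule. That paper also argues informally that cliques require $\Delta$ timesteps, which our Lemma~\ref{lem:clique} makes precise up to a constant. Chang and Guan~\cite{changguan2026} recently extended the algorithm of~\cite{dani2021} to match clusters with nodes, as a step toward low-degree spanning trees. They too group handshakes into batches and use second moments, in their case to save on communication inside clusters. Their bounds leave polylogarithmic factors unspecified. In the weaker beeping model, Davies~\cite{davies2023} finds a maximal matching in time $O(\Delta\log^2 n)$.

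Our degree estimates use a form of the Decay procedure of Bar-Yehuda, Goldreich, and Itai~\cite{bgi1992}. Delay sequences come from the analysis of packet routing by Aleliunas~\cite{aleliunas1982} and Upfal~\cite{upfal1984}.

Chang \emph{et al.}~\cite{chang2018} obtained an $\Omega(\log n\log\Delta)$ energy lower bound for broadcast by a reduction from contention resolution on a single channel. For lower bounds on the latter problem, see Farach-Colton, Fernandes, and Mosteiro~\cite{ffm2006} and Newport~\cite{newport2014}. Our argument on stars adapts that reduction to matching, and replaces the appeal to those bounds by a short direct proof valid for all $n$ and $\Delta$. Banasik \emph{et al.}~\cite{banasik2025} studied the energy cost of maximal independent sets in radio networks. As in their $\Omega(\log n)$ lower bound, we amplify the failure probability by taking disjoint copies of a small graph.

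\section{Preliminaries}

\subsection{Matchings}\label{sec:matchings}

A \emph{matching} is a set of pairwise disjoint edges, and the two ends of such an edge are \emph{partners}. The matching is \emph{maximal} if no two unmatched vertices are adjacent.

In our algorithm, each matched node learns the ID of its partner. The lower bounds hold under a weaker requirement. Each node, on halting, outputs either $\nul$ or a \emph{label}. The output is \emph{correct} if there is a maximal matching such that exactly the unmatched nodes output $\nul$, and two adjacent matched nodes have the same label if and only if they are partners. When IDs are distinct, a node that knows its partner can use the unordered pair of their IDs as its label.

\subsection{Radio Networks and Energy Usage}

We use the model of~\cite{dani2021}. The network is an undirected graph $G$, about which the nodes know only $n$ and $\Delta$. All nodes start at the same time and run the same program, each with its own independent random tape. In each timestep a node sends a message of $O(\log n)$ bits, listens, or sleeps. A listener with exactly one sending neighbor receives that neighbor's message. Any other listener receives nothing; in particular, there is no collision detection. Senders get no feedback. The \emph{energy} used by a node is the number of timesteps in which it sends or listens.

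\subsection{Probabilistic Tools}

We use three standard facts.
\begin{itemize}
\item (Paley--Zygmund.) If $X\ge0$ and $0<\Exp X^2<\infty$, then $\Prob{X\ge\frac12\Exp X}\ge(\Exp X)^2/(4\,\Exp X^2)$.
\item (Chernoff.) If $X$ is a sum of independent indicators with mean $\mu<a$, then $\Prob{X\ge a}\le(e\mu/a)^a$.
\item Shannon entropy $H$ is subadditive, and the entropy of a bit with mean $y$ satisfies $H_2(y)\le2\sqrt{y(1-y)}$.
\end{itemize}

\section{Notation}

\subsection{The Network}

All nodes can compute the parameters
\[
L=\lfloor\log n\rfloor+1,\qquad s=\lfloor\log\Delta\rfloor+1,\qquad h=\min\{s,\lfloor2\log L\rfloor\},\qquad R=CL,
\]
where $C$ is a large integer constant. Thus $n<2^L$, $\Delta<2^s\le2\Delta$, $2\le h\le s\le L$, and $2^h\le L^2$. Each node chooses a random ID of $\lceil c+3\rceil L$ bits.

\subsection{Measuring Time}

A \emph{slot} consists of three consecutive timesteps, which is enough for one handshake. Slots are grouped into \emph{rounds}, the batches of the introduction.

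\begin{definition}
A \emph{profile} is a sequence $(k_1,\dots,k_m)$ of nonnegative integers such that $\sum_i k_i2^{-i}\le4$. A \emph{round} with this profile consists of $m$ timesteps, called the \emph{probe}, followed by $k_m$ slots of \emph{level} $m$, then $k_{m-1}$ slots of level $m-1$, and so on down to level~$1$. A \emph{block} is a sequence of $R$ consecutive rounds with the same profile.
\end{definition}

\subsection{The Evolving Matching}

Each node has a variable $\partner$, initially $\nul$, which is set at most once. Lemma~\ref{lem:consistent} shows that these variables describe a matching between rounds. The \emph{residual graph} is the subgraph of $G$ induced by the unmatched nodes. When discussing a block, we number its rounds $1,\dots,R$ and write $G(t)$ for the residual graph after round $t$, so that $G(0)$ is the residual graph at the start of the block.

\begin{definition}
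A vertex has \emph{class} $i\ge1$ if its degree $d$ in the residual graph satisfies $2^{i-1}\le d<2^i$. Matched and isolated vertices have class $0$. A vertex of class $i\ge1$ is a \emph{peak} if every vertex within distance two of it in the residual graph has class at most $i$.
\end{definition}

Classes start out at most $s$ and never increase. The matching is maximal exactly when every class is $0$.

\section{Maximal Matching Algorithm}

We first describe one round. The slots of level $i$ are meant for parts of the graph where the largest degrees are about $2^i$. At the start of the round, each unmatched node $x$ makes the following mutually independent choices.
\begin{itemize}
\item A \emph{role}. For each level $i$ and each slot $\sigma$ of that level, the role is ``recruiter in $\sigma$'' with probability $2^{-i-3}$. With the remaining probability, which is at least $1/2$ by the definition of a profile, the role is ``accepter.''
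\item A \emph{beacon time} $J_x$. It equals $j$ with probability $2^{-j-1}$ for $1\le j\le m$, and is $0$ otherwise.
\item For each level $i$ with $k_i\ge1$, a uniformly random slot $\sigma_x(i)$ of that level.
\item A uniformly random number $U_x\in[0,1]$.
\end{itemize}
A node uses only some of these choices, depending on its role. Making all of them in advance simplifies the analysis.

During the probe, each unmatched node sends a beacon at its beacon time. A recruiter takes the last timestep at which it hears a beacon as an estimate of its own class. Later, in its slot, it sends an invitation containing this estimate.

An accepter listens in one slot of each level, and considers only the first invitation it hears. A recruiter of degree $d$ at level $i$ can therefore expect about $d/k_i$ listeners. So each listener replies with probability about $k_i/d$, or with certainty if that ratio is large.

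The rounds are arranged in two stages. Stage~I has one block for each class $i>h$, and that block uses only level $i$. Stage~II is a single block that uses all the levels $1,\dots,h$. There we take $k_i$ to be about the geometric mean of $2^i/L$ and $2^h/L$. With this choice, both the number of slots, $\sum_i k_i$, and the number of rounds the analysis will need, roughly $\sum_i2^i/k_i$, are controlled by geometric series.

Algorithms~\ref{alg:main}--\ref{alg:accept} give the details. A node sleeps in every timestep for which no action is specified.

\begin{algorithm}[ht]
\caption{Main Algorithm.}\label{alg:main}
\begin{algorithmic}[1]
\State $\partner\gets\nul$
\For{$i\gets s$ down to $h+1$}\Comment{Stage I}
  \State Do ROUND $R$ times, with $m=i$, $k_i=\lceil2^i/L\rceil$, and $k_j=0$ for $j<i$.
\EndFor
\State Do ROUND $R$ times, with $m=h$ and $k_i=\lceil2^{(i+h)/2}/L\rceil$ for all $i$.\Comment{Stage II}
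\Statex \emph{Retirement rule:} a node that has completed $R$ rounds of Stage I as a recruiter sleeps through all later rounds of both stages.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{ROUND with profile $(k_1,\dots,k_m)$, at node $x$.}\label{alg:round}
\begin{algorithmic}[1]
\State If $\partner\ne\nul$, sleep through the round and return.
\State Choose a role, $J_x$, the slots $\sigma_x(i)$, and $U_x$. Set $\est\gets1$.
\For{$j\gets1$ to $m$}\Comment{The probe}
  \If{$J_x=j$}
    \State Send a beacon.
  \ElsIf{$x$ is a recruiter}
    \State Listen. If a beacon is received, set $\est\gets j$.
  \EndIf
\EndFor
\State Do RECRUIT or ACCEPT, according to the role.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{RECRUIT, for a recruiter in slot $\sigma$.}\label{alg:recruit}
\begin{algorithmic}[1]
\State In timestep 1 of $\sigma$, send the invitation $(\myID,\est)$.
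\State In timestep 2 of $\sigma$, listen.
\If{a reply $y$ is received}
  \State Set $\partner\gets y$. In timestep 3 of $\sigma$, send a confirmation.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{ACCEPT, for an accepter $x$.}\label{alg:accept}
\begin{algorithmic}[1]
\For{each level $i$ with $k_i\ge1$, in decreasing order}
  \State In timestep 1 of $\sigma_x(i)$, listen.
  \If{an invitation $(y,j)$ is received}
    \If{$U_x\le k_i2^{-j-1}$}
      \State In timestep 2 of $\sigma_x(i)$, send the reply $\myID$.
      \State In timestep 3 of $\sigma_x(i)$, listen. If a message is received, set $\partner\gets y$.
    \EndIf
    \State Sleep through the rest of the round and return.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

We record some properties of these parameters. In block $i$ of Stage~I we have $2^i>L^2$, and hence
\begin{equation}\label{eq:stage1}
2^i/L\le k_i\le2\cdot2^i/L.
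\end{equation}
In Stage~II, since $\sum_{a\ge0}2^{-a/2}<4$,
\begin{equation}\label{eq:stage2}
\sum_{i=1}^hk_i\le h+\frac{4\cdot2^h}{L}
\qquad\text{and}\qquad
\sum_{i=1}^h\frac{2^i}{k_i}\le4L.
\end{equation}
Both stages use valid profiles. For Stage~I this follows from~\eqref{eq:stage1}. For Stage~II, $2^{h/2}\le L$ gives $k_i\le2^{i/2}+1$, and $\sum_{i\ge1}(2^{-i/2}+2^{-i})<4$.

\section{Maximal Matching Analysis}

We begin by checking that the handshake never leaves two nodes in disagreement.

\begin{lemma}\label{lem:consistent}
In every execution, an accepter $w$ sets its $\partner$ variable to the ID sent by a recruiter $u$ if and only if, in the same slot, $u$ sets its variable to the ID sent by $w$. Consequently the $\partner$ variables describe a matching after every round.
\end{lemma}

\begin{proof}
Fix a slot. Only its recruiters send in timesteps 1 and 3. An accepter sends in timestep 2 only if it received an invitation in timestep 1, in which case it has exactly one neighbor recruiting in this slot.

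Suppose $u$ receives a reply from $w$. Then $u$ is a neighbor of $w$, so it is the unique recruiting neighbor, and the invitation that $w$ received was from $u$. For the same reason, $w$ receives the confirmation.

Conversely, suppose $w$ replies to an invitation from $u$ and then receives a confirmation. This can only come from $u$, so $u$ received a reply. Its neighbor $w$ was sending at the time, so that reply was from $w$.

Finally, a node completes at most one handshake per round, and sleeps once it is matched.
\end{proof}

When this happens in a slot of level $i$, we say that \emph{$u$ recruits $w$ at level $i$}.

Until the proof of Theorem~\ref{thm:main}, we study the algorithm with the retirement rule deleted. The next two lemmas concern a single round with profile $(k_1,\dots,k_m)$. In them, probabilities are conditioned on all earlier rounds, and neighbors, classes, and degrees $d(\cdot)$ refer to the residual graph at the start of the round. Set
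\[
\gamma=2^{-12},\qquad\alpha=\gamma/8,\qquad\beta=\gamma^2/16.
\]

\begin{lemma}\label{lem:edge}
Let $k=k_i\ge1$, and let $u,w$ be neighbors, both of class at most $i$. Then
\[
\Prob{u\text{ recruits }w\text{ at level }i}\ge\gamma\,2^{-i}\min\left\{1,\frac{k}{d(u)}\right\}.
\]
\end{lemma}

\begin{proof}
Let $j$ be the class of $u$, so $1\le j\le i\le m$, and let $g=\min\{1,k2^{-j-1}\}$. Fix a slot $\sigma$ of level $i$, and consider the following events.
\begin{itemize}
\item[$A_1$:] $J_u\ne j$, one neighbor of $u$ has beacon time $j$, and all its other neighbors have beacon time less than $j$.
\item[$A_2$:] $u$ is a recruiter in $\sigma$, $w$ is an accepter, $\sigma_w(i)=\sigma$, and $U_w\le g$.
\item[$A_3$:] no neighbor of $w$ other than $u$ is a recruiter in a slot $\sigma_w(\ell)$ with $\ell\ge i$.
\item[$A_4$:] no neighbor $x\ne w$ of $u$ has both $\sigma_x(i)=\sigma$ and $U_x\le g$.
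\end{itemize}
Suppose all four occur. By $A_1$, the estimate of $u$ is $j$. By $A_2$ and $A_3$, the node $w$ hears no invitation above level $i$, hears $u$ in slot $\sigma$, and replies. Any other neighbor $x$ of $u$ that replies in $\sigma$ must also have received the invitation of $u$, because $u$ was sending in timestep 1. Such an $x$ would have $\sigma_x(i)=\sigma$ and $U_x\le g$, which $A_4$ excludes. So $u$ recruits $w$ in $\sigma$.

We now estimate the probabilities. A beacon time is at least $j$ with probability at most $2^{-j}$, and $2^{j-1}\le d(u)<2^j$. Hence
\[
\Prob{A_1}\ge\frac34\cdot d(u)\,2^{-j-1}\cdot(1-2^{-j})^{2^j-1}\ge\frac{3}{16e}\ge\frac1{16}.
\]
Directly from the definitions, $\Prob{A_2}\ge2^{-i-3}\cdot\frac12\cdot\frac1k\cdot g$.

Condition on all the choices of $u$ and $w$ except their beacon times. This determines whether $A_2$ occurs. The events $A_1$, $A_3$, and $A_4$ now depend on disjoint sets of choices: the beacon times, the roles of the other nodes, and the values $\sigma_x(i),U_x$ of the other nodes, respectively. They are therefore conditionally independent. By union bounds, $A_3$ and $A_4$ fail with conditional probabilities at most
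\[
d(w)\sum_{\ell\ge i}2^{-\ell-3}\le\frac14
\qquad\text{and}\qquad
d(u)\,\frac gk\le\frac12.
\]
The $k$ choices of $\sigma$ give disjoint events, so $u$ recruits $w$ at level $i$ with probability at least
\[
k\cdot\frac1{16}\cdot\frac{2^{-i-4}g}{k}\cdot\frac34\cdot\frac12=3\cdot2^{-11}\cdot2^{-i}g.
\]
Since $2^{j+1}\le4d(u)$, we have $g\ge\frac14\min\{1,k/d(u)\}$, and the lemma follows.
\end{proof}

The bound in Lemma~\ref{lem:edge} has two regimes, and a peak can profit from either. Its neighbors of low degree are likely to recruit the peak itself, while its neighbors of high degree are likely to recruit someone.

\begin{definition}
A round is \emph{productive} for a peak $v$ of class $i$ if, during the round, $v$ is matched or at least $\alpha k_i$ of its neighbors are matched.
\end{definition}

\begin{lemma}\label{lem:peak}
If $v$ is a peak of class $i$ and $k_i\ge1$, then the round is productive for $v$ with probability at least $\beta$.
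\end{lemma}

\begin{proof}
Write $k=k_i$. Since $v$ is a peak, Lemma~\ref{lem:edge} applies to every edge $\{u,w\}$ for which $u$ is a neighbor of $v$. Since $d(v)\ge2^{i-1}$, one of the following cases holds.

Suppose that at least $2^{i-2}$ neighbors $u$ of $v$ have $d(u)\le k$. Each of them recruits $v$ with probability at least $\gamma2^{-i}$, and these events are disjoint. So $v$ is matched with probability at least $\gamma/4\ge\beta$.

Suppose instead that at least $2^{i-2}$ neighbors $u$ of $v$ have $d(u)>k$. Summing Lemma~\ref{lem:edge} over the $d(u)$ neighbors of such a vertex shows that it recruits someone at level $i$ with probability at least $\gamma k2^{-i}$. Let $X$ count the neighbors of $v$ that recruit someone at level $i$. Then $\Exp X\ge\gamma k/4$. Also $X\le Y$, where $Y$ counts the neighbors of $v$ whose role is recruiter in a slot of level $i$. The variable $Y$ is binomial with mean $\mu=d(v)k2^{-i-3}\le k/8$, so
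\[
\Exp X^2\le\Exp Y^2\le\mu+\mu^2\le k^2/4.
\]
By the Paley--Zygmund inequality, $X\ge\gamma k/8=\alpha k$ with probability at least $\gamma^2/16=\beta$.
\end{proof}

We turn from single rounds to blocks. If a block fails to do its job, we will find a peak in each of its rounds, using only one vertex for each class. This is unlikely, because a vertex cannot have many productive rounds and remain in the same class.

\begin{definition}
A \emph{witness} for a block is a sequence $(v_1,i_1),\dots,(v_R,i_R)$ of vertices and levels such that $k_{i_t}\ge1$ for all $t$, and $v_t=v_{t'}$ whenever $i_t=i_{t'}$. The witness \emph{occurs} if, for every $t$, the vertex $v_t$ is a peak of class $i_t$ in $G(t-1)$.
\end{definition}

\begin{lemma}\label{lem:witness}
Consider a block of either stage, and condition on everything before it. Any fixed witness occurs with probability at most $2^{-(\beta C/2-5/\alpha)L}$.
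\end{lemma}

\begin{proof}
Let $Z_t=0$ if $v_t$ is not a peak of class $i_t$ in $G(t-1)$. Otherwise, let $Z_t=1/2$ if round $t$ is productive for $v_t$, and $Z_t=1$ if it is not. By Lemma~\ref{lem:peak}, the expectation of $Z_t$ given the earlier rounds is at most $1-\beta/2$. Therefore
\[
\Exp\prod_{t=1}^RZ_t\le(1-\beta/2)^R\le2^{-\beta CL/2}.
\]

Suppose the witness occurs. Fix $i$, and consider the rounds $t$ with $i_t=i$ and $Z_t=1/2$. They all concern the same vertex, which is unmatched and has degree less than $2^i$ at the start of each of them. Every one of these rounds except possibly the last lowers that degree by at least $\alpha k_i$. So there are at most $1+2^i/(\alpha k_i)$ of them. By~\eqref{eq:stage1} and~\eqref{eq:stage2}, the total over all levels with $k_i\ge1$ is at most $L+4L/\alpha\le5L/\alpha$.

Thus $\prod_tZ_t\ge2^{-5L/\alpha}$ whenever the witness occurs, and Markov's inequality completes the proof.
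\end{proof}

In Stage~I, a witness needs only one vertex.

\begin{lemma}\label{lem:stage1}
If $C$ is large enough, then with probability at least $1-2^{-(c+1)L}$, every vertex has class at most $h$ at the end of Stage~I.
\end{lemma}

\begin{proof}
Initially every class is at most $s$. So if the conclusion fails, there is an $i>h$ such that all classes are at most $i$ when block $i$ starts, and some vertex $v$ still has class $i$ when it ends. Then $v$ is a peak of class $i$ throughout the block, and the constant witness $(v,i),\dots,(v,i)$ occurs. There are at most $ns\le2^{2L}$ pairs $(v,i)$. Apply Lemma~\ref{lem:witness} and a union bound.
\end{proof}

In Stage~II, a vertex may be held up by a nearby vertex of higher class, which may be held up in turn. We follow these delays backward in time.

\begin{lemma}\label{lem:stage2}
Condition on an outcome of Stage~I in which every class is at most $h$. If $C$ is large enough, then the matching is maximal at the end of Stage~II with probability at least $1-2^{-(c+1)L}$.
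\end{lemma}

\begin{proof}
Suppose some vertex $v_{R+1}$ has class $i_{R+1}\ge1$ in $G(R)$. For $t=R,R-1,\dots,1$, define $(v_t,i_t)$ as follows. Start at $v_{t+1}$, whose class in $G(t-1)$ is at least $i_{t+1}$. As long as the current vertex is not a peak of $G(t-1)$, move to a vertex of strictly higher class within distance two of it in $G(t-1)$. Let $v_t$ be the peak that is reached, and let $i_t$ be its class in $G(t-1)$.

The difference $i_t-i_{t+1}$ is at least the number of moves made in step $t$. Hence $h\ge i_1\ge\dots\ge i_R\ge1$, and $i_t=i_{t+1}$ implies $v_t=v_{t+1}$. Since $k_1,\dots,k_h\ge1$, the sequence $(v_t,i_t)_{t\le R}$ is a witness, and by construction it occurs. Moreover, fewer than $h$ moves are made in all, so every $v_t$ lies within distance $2h$ of $v_{R+1}$ in $G(0)$.

We count the witnesses of this form, with $G(0)$ fixed by the conditioning. There are at most $n$ choices for $v_{R+1}$. Degrees in $G(0)$ are at most $2^h-1$, so a ball of radius $2h$ has at most $(2^h)^{2h}$ vertices. Choosing one of them for each level can be done in at most $2^{2h^3}$ ways. The non-increasing sequence $(i_t)$ is determined by the number of times each level appears, which gives at most $(R+1)^h$ possibilities. The logarithm of the total is at most
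\[
L+2h^3+h\log(CL+1)\le(84+\log(2C))L.
\]
Here we used $h\le\min\{L,2\log L\}$, together with $(\log L)^3\le5L$ and $2(\log L)^2\le3L$. By Lemma~\ref{lem:witness}, it suffices to choose $C$ so that
\[
\beta C/2-5/\alpha-84-\log(2C)\ge c+1.\qedhere
\]
\end{proof}

It remains to restore the retirement rule and to add up the costs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is a matching by Lemma~\ref{lem:consistent}. Every message has $O(\log n)$ bits.

\emph{Time.} In block $i$ of Stage~I we have $L<2^{i/2}$ and $i\le2\cdot2^{i/2}$, so $i\le2\cdot2^i/L$. By~\eqref{eq:stage1}, the block lasts $R(i+3k_i)\le8C2^i$ timesteps. Summing over $i\le s$, Stage~I lasts at most $32C\Delta$ timesteps. By~\eqref{eq:stage2}, Stage~II lasts at most
\[
R\left(4h+12\cdot2^h/L\right)\le4CLs+24C\Delta
\]
timesteps. The total is $O(\Delta+\log n\log\Delta)$.

\emph{Energy.} A round costs any node at most $s+3$. A round of Stage~I has only one level, so it costs an accepter at most $4$. Stage~I has at most $sR$ rounds, and by the retirement rule a node is a recruiter in at most $R$ of them. Stage~II has $R$ rounds. So every node spends at most $4sR+2(s+3)R=O(\log n\log\Delta)$.

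\emph{Success probability.} Imagine that every node draws a role in every round, even after it is matched or retired. By~\eqref{eq:stage1}, in a round of Stage~I it draws a recruiter role with probability $k_i2^{-i-3}\le1/(4L)$. These draws are independent, and the expected number of recruiter roles is at most $sR/(4L)\le R/4$. By the Chernoff bound, the probability that some node draws $R$ or more is at most $n(e/4)^R\le2^{-(c+1)L}$, for large $C$. If no node does, then the execution is the same with or without the retirement rule.

Two IDs coincide with probability at most $n^22^{-(c+3)L}\le2^{-(c+1)L}$. Together with Lemmas~\ref{lem:stage1} and~\ref{lem:stage2}, this bounds the failure probability by $4\cdot2^{-(c+1)L}\le n^{-c}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Fix $n$, $\Delta$, and an arbitrary algorithm, with messages of any length and with output as in Section~\ref{sec:matchings}.

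The energy bound comes from stars. The center must hear from some leaf, but it does not know how many leaves there are, and the leaves cannot hear each other.

\begin{lemma}\label{lem:star}
For all integers $E\ge0$ and $b\ge1$, there is a $K\in\{1,2,4,\dots,2^{b-1}\}$ with the following property. On the star with $2K$ leaves, with probability at least $2^{-14(E+1)/b}$, the center listens more than $E$ times or the algorithm does not produce a correct output.
\end{lemma}

\begin{proof}
Fix the tape $\rho$ of the center. Its \emph{deaf run} is the sequence of actions it takes if it never receives a message. Imagine a leaf whose only neighbor performs this deaf run. The behavior of the leaf is then a function of its own tape. Define its \emph{pattern} $X\in\{0,1\}^{E+1}$ as follows.
\begin{itemize}
\item For $j\le E$, let $X_j=1$ if the deaf run has a $j$th listening timestep and the leaf sends in that timestep.
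\item Let $X_{E+1}=1$ if the leaf eventually outputs a label.
\end{itemize}
Given $\rho$, the patterns of the leaves are independent and identically distributed, and their distribution does not depend on the size of the star.

Suppose that no coordinate equals $1$ in exactly one of the $2K$ patterns. By induction on time, the center receives nothing in its first $E$ listening timesteps, and the real execution agrees with the imagined one until the center listens for the $(E+1)$st time. If that never happens, the two agree forever, and the number of leaves that output a label is not $1$. A maximal matching of a star covers exactly one leaf. So in either case the event in the lemma occurs.

Let $Z$ and $Z'$ be the coordinatewise ORs of the first $K$ patterns and of the last $K$ patterns. If $Z=Z'$, then no coordinate equals $1$ in exactly one pattern. Given $\rho$, the vectors $Z$ and $Z'$ are independent with a common distribution $\pi$, whose entropy we denote by $H_K(\rho)$. By Jensen's inequality,
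\begin{equation}\label{eq:collision}
\Prob{Z=Z'\mid\rho}=\sum_z\pi(z)\,2^{\log\pi(z)}\ge2^{-H_K(\rho)}.
\end{equation}
By subadditivity, $H_K(\rho)\le\sum_{j=1}^{E+1}H_2(q_j^K)$, where $q_j=\Prob{X_j=0\mid\rho}$.

Each coordinate has noticeable entropy for only a few values of $K$. To see this, let $0<q<1$ and write $q^K=e^{-x}$. Then
\[
H_2(q^K)\le2\sqrt{e^{-x}(1-e^{-x})}\le2\min\{x^{1/2},x^{-1/2}\}.
\]
As $K$ runs over the powers of two, $x$ runs over a geometric progression with ratio $2$. Summing separately over $x\le1$ and $x>1$ gives
\[
\sum_{a\ge0}H_2\big(q^{2^a}\big)\le\frac{4}{1-2^{-1/2}}<14.
\]
For $q\in\{0,1\}$ the sum is zero. Hence $\sum_{a=0}^{b-1}H_{2^a}(\rho)\le14(E+1)$ for every $\rho$, and so some $K=2^a$ with $a<b$ has $\Exp H_K(\rho)\le14(E+1)/b$. Averaging~\eqref{eq:collision} over $\rho$ and using Jensen's inequality again gives $\Prob{Z=Z'}\ge2^{-14(E+1)/b}$.
\end{proof}

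The linear term in the time bound comes from cliques. In a short execution, many nodes remain interchangeable.

\begin{lemma}\label{lem:clique}
Let $T$ be an integer with $\Delta>6T+2$. On the clique with $\Delta$ vertices, the algorithm produces a correct output within $T$ timesteps with probability at most $0.7$.
\end{lemma}

\begin{proof}
Make every node that is still running after $T$ timesteps halt with output $\nul$. This does not affect the successful executions. In a clique, each timestep has a single \emph{outcome}: silence, a collision, or one message. The action of a node is a function of its own tape and the earlier outcomes.

Number the nodes, and expose information about their tapes as follows. For each timestep in turn, scan the nodes whose tapes have not been revealed, in increasing order, and ask each whether it sends in this timestep. If it does, reveal its whole tape. Stop the scan when it has found two senders or has run out of nodes. The exposed information determines the outcome of the timestep, since either there is a collision or the tapes of all senders have been revealed.

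Condition on everything exposed in the $T$ scans. Given the earlier answers, each question concerns a single tape. So the unrevealed tapes are still independent, each conditioned only on not sending in the timesteps at which it was asked. At most $2T$ tapes are revealed, and they split the other nodes into at most $2T+1$ intervals. A scan can stop only at a node that it reveals or at the end of the list, so nodes in the same interval were asked in the same timesteps. Since $\Delta-2T>2(2T+1)$, some interval contains three nodes $x,y,z$. Thus the outputs of all nodes are conditionally independent, and those of $x,y,z$ are identically distributed.

Let $p$ be the largest conditional probability of any one output of $x$. Given the outputs of all other nodes, at most one output of $x$ is correct: it must be a label that appears exactly once among the others if there is one, and $\nul$ otherwise. So the conditional probability of success is at most $p$. On the other hand, with probability at least $p^3$, the nodes $x,y,z$ give the same output, which is never correct in a clique. The conditional probability of success is therefore at most $\min\{p,1-p^3\}\le0.7$.
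\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $E$ and $T$ are integers when they are finite. Lemma~\ref{lem:clique} gives $T\ge(\Delta-2)/6$.

For the energy bound, let $b=\lfloor\log\min\{\Delta,\sqrt n\}\rfloor\ge1$. Since $\Delta\le n$, we have $\min\{\Delta,\sqrt n\}\ge\sqrt\Delta$, and so $b\ge\frac14\log\Delta$. The star given by Lemma~\ref{lem:star} has at most $2^b\le\min\{\Delta,\sqrt n\}$ leaves. Take $\lfloor n/(\sqrt n+1)\rfloor\ge\sqrt n/2$ disjoint copies of it. The resulting graph has at most $n$ vertices and maximum degree at most $\Delta$, and the executions on its components are independent. Writing $F=2^{-14(E+1)/b}$, we obtain
\[
\frac34\le(1-F)^{\sqrt n/2}\le e^{-F\sqrt n/2}.
\]
Hence $F\le1/\sqrt n$, which means that
\[
E+1\ge\frac{b\log n}{28}\ge\frac{\log n\log\Delta}{112}.
\]
Finally, no node can use more than $T$ energy in $T$ timesteps, so the same bound holds with $T$ in place of $E$.
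\end{proof}

The lower bounds do not depend on the nodes being anonymous. Random IDs from $\{1,\dots,n^3\}$ are distinct with probability at least $1-1/(2n)$. So Theorem~\ref{thm:lower} also applies to algorithms that are given arbitrary distinct IDs from this range and succeed with probability at least $4/5$. Nor do they depend on disconnected graphs: if the failure probability must be at most $1/n$, then a single star can replace the disjoint copies. The proof of Lemma~\ref{lem:clique} remains valid with collision detection, but that of Lemma~\ref{lem:star} does not, and we leave the exact complexities in that stronger model open.

\end{document}
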